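\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\NN{\mathcal{N}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lipschitz bounds for competing $p$-Laplace systems]{Uniform Lipschitz bounds for strongly competing systems of $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
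We consider nonnegative solutions of competition systems modelled on
$$
-\Delta_{p_i}u_i=f_i-\beta\sum_{j\ne i}u_i^{\alpha-\theta}u_j^{\alpha},\qquad i=1,\dots,k,
$$
where $1<p_i<\infty$, $\alpha>\theta\ge0$ and the $f_i$ are bounded. The choice $\theta=1$ gives couplings of Gross--Pitaevskii type, and $\theta=0$ gives those of Lotka--Volterra type. We prove that bounded solutions satisfy a Lipschitz estimate independent of $\beta$, in every dimension and without any minimality assumption. This is the optimal uniform regularity. It extends the theorem of Soave and Zilio from the Laplacian to the $p$-Laplacian, and allows a different exponent for each component. We deduce a Liouville theorem, a global estimate for zero boundary data, and convergence to segregated Lipschitz limits. No monotonicity formula is used.
\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification:} 35B25, 35B45, 35B65, 35J92, 35R35.

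\tableofcontents

\section{Introduction}

Densities that compete strongly tend to occupy disjoint regions. The regularity theory for this phenomenon was developed by Conti, Terracini and Verzini \cite{CTV} for population models, and by Caffarelli and Lin \cite{CL} and Noris, Tavares, Terracini and Verzini \cite{NTTV} for the systems describing mixtures of Bose--Einstein condensates. The two models are the cases $q=1$ and $q=2$ of
\begin{equation}\label{classical}
-\Delta u_i=f_i-\beta u_i\sum_{j\neq i}u_j^{q},\qquad \beta\to\infty .
\end{equation}
Those papers establish H\"older bounds independent of $\beta$. The optimal bound, in the Lipschitz norm, was obtained in special cases in \cite{CTV,BLWZ} and then by Soave and Zilio \cite{SZ}. It has since been extended to variable coefficients by Dias and Tavares \cite{DT}, and to asymmetric Lotka--Volterra systems by Zhang \cite{Zh}.

The proofs in \cite{NTTV,SZ} depend on monotonicity formulas of Alt--Caffarelli--Friedman type \cite{ACF} and, in the variational case, of Almgren type. These formulas use the linearity of the diffusion, and much less is known when $\Delta$ is replaced by $\Delta_pu=\dive(|\nabla u|^{p-2}\nabla u)$. Demengel \cite{De} studied the one-dimensional profiles, and Clapp and Vicente-Ben\'itez \cite{CV} constructed entire solutions of a critical competitive system. For $p\ne2$ and dimension $N\geq2$, we have not found in the literature even a uniform modulus of continuity.

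Here we prove the uniform Lipschitz bound for all $p$. We work with the system
\begin{equation}\label{S}
-\Delta_{p_i}u_i=f_i(x)-\sum_{j\ne i}a_{ij}(x)\,G_{ij}(u_i,u_j),\qquad u_i\ge0,\qquad i=1,\dots,k,
\end{equation}
in an open subset of $\R^N$, $N\ge2$. The constants $\Lambda\ge1$ and $\theta\ge0$ are fixed, and our standing hypotheses are the following.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} $1<p_i<\infty$, $f_i\in L^\infty$, and the $a_{ij}$ are measurable with $\Lambda^{-1}\le a_{ij}\le\Lambda$.
\item\label{H2} (\textbf{Monotonicity}) $G_{ij}:[0,\infty)^2\to[0,\infty)$ is continuous and nondecreasing in each variable, and $G_{ij}(s,t)=0$ if $st=0$.
\item\label{H3} (\textbf{Doubling}) $G_{ij}(2s,2t)\le\Lambda\, G_{ij}(s,t)$ for all $s,t>0$.
\item\label{H4} (\textbf{Reciprocity}) $s^\theta G_{ij}(s,t)\le\Lambda\, t^\theta G_{ji}(t,s)$ for all $s,t>0$.
\end{enumerate}
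The basic example is
\begin{equation}\label{model}
G_{ij}(s,t)=\beta_{ij}\,s^{\alpha_{ij}-\theta}\,t^{\alpha_{ji}},\qquad \alpha_{ij}>\theta,\qquad \beta_{ij}=\beta_{ji}\ge0 .
\end{equation}
It contains both cases of \eqref{classical}. The constant $\Lambda$ does not depend on the $\beta_{ij}$, so these may vanish or tend to infinity at unrelated rates.

The proof has two parts. After a rescaling, we may suppose that all components are small and $1$-Lipschitz, and we must show that their gradients are small. Each competing pair has a natural length $\ell_{ij}$, and $\min(u_i,u_j)\le C\ell_{ij}$. In the first part we show that $\min(u_i,u_j)$ is in fact much smaller than $\ell_{ij}$ (Proposition \ref{overlap}). Otherwise, cutting $u_i$ and $u_j$ at a suitable height would give two subsolutions with disjoint supports and slopes of order one. An estimate of Alt--Caffarelli--Friedman type rules this out (Proposition \ref{twophase}).

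In the second part we deduce that each component satisfies a scalar inequality $-\eta\le\Delta_{p_i}u_i\le h(u_i)+\eta$, where $\eta$ and the integral of $h$ are small (Corollary \ref{scalar}). Such an inequality forces the gradient to be small (Proposition \ref{onephase}). It is of the kind met in the singular perturbation problems of Berestycki, Caffarelli and Nirenberg \cite{BCN} and of Danielli, Petrosyan and Shahgholian \cite{DPS}.

Both scalar estimates are proved by the method of Ishii and Lions \cite{IL}. The matrices used correspond to the coupling by reflection of Lindvall and Rogers \cite{LR}, and the use of logarithms in a maximum principle with several points goes back to Korevaar \cite{Ko}.

For two phases that are already segregated, there is a related result. Ara\'ujo and Teixeira \cite{AT} recently proved that minimizers of $\int|\nabla u^+|^p+|\nabla u^-|^q$ are Lipschitz, answering a question of Colombo, Kim and Shahgholian \cite{CKS}. Their argument uses minimality and a $P$-function for one scalar unknown. In \eqref{S} the components overlap, their number is arbitrary, and there need not be an energy.

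\medskip
\textbf{Outline of the paper:} Section \ref{sec2} states the results. Section \ref{sec3} contains the rescaling and the doubling lemma, and Section \ref{sec4} the two scalar estimates. Section \ref{sec5} treats small solutions of the system. The main theorem and its corollaries are proved in Section \ref{sec6}, and the singular limit is studied in Section \ref{sec7}.

\section{Main definitions and results}\label{sec2}

A constant is \emph{universal} if it depends only on $N,k,p_1,\dots,p_k,\theta$ and $\Lambda$. We set
$$
m_i:=p_i-1+\theta>0 .
$$

\begin{definition}
A solution of \eqref{S} in $\Omega$ is a vector $u=(u_1,\dots,u_k)$ of nonnegative functions $u_i\in W^{1,p_i}_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ which satisfy the equations weakly. A pair $i\ne j$ is competing if $G_{ij}\not\equiv0$.
\end{definition}

By \ref{H2}--\ref{H4}, for a competing pair both $G_{ij}$ and $G_{ji}$ are positive on $(0,\infty)^2$. We recall from \cite{DiB,To} that a bounded weak solution of $\Delta_pw=g\in L^\infty$ has a locally H\"older continuous gradient, with interior estimates in terms of $\|w\|_\infty$ and $\|g\|_\infty$. Solutions of \eqref{S} are therefore of class $C^1$.

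\medskip
\noindent\textbf{Main results:} In all the statements, \ref{H1}--\ref{H4} are assumed.

\begin{theorem}[Uniform Lipschitz estimate]\label{main}
Let $u$ be a bounded solution of \eqref{S} in $B_R$, and set
$$
M:=\max_i\Big(R^{-1}\|u_i\|_{L^\infty(B_R)}+\big(R\|f_i\|_{L^\infty(B_R)}\big)^{\frac1{p_i-1}}\Big)^{m_i}.
$$
There is a universal constant $C$ such that
\begin{equation}\label{lip}
\|\nabla u_i\|_{L^\infty(B_{R/2})}^{m_i}\le CM,\qquad i=1,\dots,k.
\end{equation}
Moreover, with $C'$ depending only on the universal data and on an upper bound for $M$,
\begin{equation}\label{inter}
(u_i+u_j)\,G_{ij}(u_i,u_j)\le C'\quad\text{in }B_{R/2},\qquad i\ne j.
\end{equation}
\end{theorem}

For $G_{ij}=\beta s^{\alpha-1}t^\alpha$, estimate \eqref{inter} gives $\beta u_i^\alpha u_j^\alpha\le C'$ pointwise. Hence $\min(u_i,u_j)=O(\beta^{-1/(2\alpha)})$.

\begin{corollary}[Liouville theorem]\label{liouville}
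Let $u$ solve \eqref{S} in $\R^N$ with all $f_i=0$. If $|u(x)|=O(|x|)$ at infinity, then $\nabla u$ is bounded. If $|u(x)|=o(|x|)$, then $u$ is constant and $u_iu_j=0$ for every competing pair.
\end{corollary}

\begin{corollary}[Global estimate]\label{global}
Let $\Omega$ be bounded and satisfy a uniform exterior ball condition. Let $u\in C(\overline\Omega;\R^k)$ solve \eqref{S} in $\Omega$, with $u=0$ on $\partial\Omega$. Then, with $C$ depending only on $\Omega$ and the universal data,
$$
\max_i\|\nabla u_i\|_{L^\infty(\Omega)}^{m_i}\le C\max_i\|f_i\|_{L^\infty(\Omega)}^{m_i/(p_i-1)} .
$$
\end{corollary}

\begin{theorem}[The singular limit]\label{limit}
Let $F_i\in C(\overline{B_1}\times[0,\infty))$ satisfy $F_i(x,0)=0$, and let $\beta_n\to\infty$. Let $u^n$ be uniformly bounded solutions in $B_1$ of \eqref{S} with interaction terms $\beta_nG_{ij}$ and with $f_i=F_i(x,u^n_i)$. Then a subsequence converges to a locally Lipschitz $u$, locally uniformly and in $W^{1,r}_{loc}(B_1)$ for every $r<\infty$. The limit has the following properties.
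\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $u_iu_j\equiv0$ for every competing pair.
\item $-\Delta_{p_i}u_i=F_i(x,u_i)$ in $\{u_i>0\}$.
\item If $x_0\in B_1$, $u_i(x_0)=0$, and $u_j(x)=o(|x-x_0|)$ for all $j\neq i$, then $u_i(x)=o(|x-x_0|)$.
\end{enumerate}
\end{theorem}

Property (c) excludes limits such as $(|x_1|,0,\dots,0)$, in which a component is separated from itself. For the Gross--Pitaevskii system with the Laplacian, such limits were excluded by Dancer, Wang and Zhang \cite{DWZ}.

\begin{remark}
There is no uniform modulus of continuity for the gradient. Fix $\alpha>1$ and minimize $\int_{B_1}|\nabla u_1|^p+|\nabla u_2|^p+\beta|u_1u_2|^\alpha$ with boundary data $(x_1^+,x_1^-)$. There are minimizers with values in $[0,1]^2$, and their energy is bounded independently of $\beta$. Their limit keeps the boundary data, so it has two nontrivial segregated components. Each is $p$-harmonic where it is positive, and by Hopf's lemma it is not $C^1$.
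\end{remark}

\section{Preliminary tools: rescaling and doubling of variables}\label{sec3}

We shall multiply each component by its own constant. The same device is used for two-phase transmission problems in \cite{CKS} and by Moreira and Shrivastava \cite{MS}.

\begin{remark}[Rescaling]\label{scaling}
Let $u$ solve \eqref{S} in $B_r(x_0)$. Given $L>0$, put $L_i=L^{1/m_i}$ and
$$
v_i(x):=\frac{u_i(x_0+rx)}{rL_i},\qquad x\in B_1 .
$$
Then $v$ solves \eqref{S} in $B_1$ with coefficients $a_{ij}(x_0+rx)$ and with
$$
\tilde f_i(x)=rL_i^{1-p_i}f_i(x_0+rx),\qquad \tilde G_{ij}(s,t)=rL_i^{1-p_i}G_{ij}(rL_is,rL_jt).
$$
Hypotheses \ref{H1}--\ref{H4} hold with the same $\Lambda$ and $\theta$. For \ref{H4}, note that
$$
s^\theta\tilde G_{ij}(s,t)=r^{1-\theta}L^{-1}\,(rL_is)^\theta\, G_{ij}(rL_is,rL_jt),
$$
and that the factor $r^{1-\theta}L^{-1}$ does not depend on $i$.
\end{remark}

\begin{remark}[Comparison]\label{comparison}
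Let $D$ be bounded and open, and let $w,\psi\in C(\overline D)\cap W^{1,p}_{loc}(D)$. If $w\le\psi$ on $\partial D$ and $\Delta_pw\ge\Delta_p\psi$ weakly in $\{w>\psi\}$, then $w\le\psi$ in $D$. To see this, test with $(w-\psi-\delta)^+$, $\delta>0$, and use the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$. We shall also use the barrier
\begin{equation}\label{barrier}
\Gamma(x):=|x|^{-\frac N{p-1}},\qquad \Delta_p\Gamma=p\Big(\frac N{p-1}\Big)^{p-1}|x|^{-N-p}>0\quad(x\ne0).
\end{equation}
\end{remark}

For $\xi\neq0$ and a symmetric matrix $X$, let
$$
\NN_p(\xi,X):=\tr X+(p-2)\frac{X\xi\cdot\xi}{|\xi|^2},
$$
so that $\Delta_p\psi=|\nabla\psi|^{p-2}\NN_p(\nabla\psi,D^2\psi)$. Let $U$ be continuous and let $H(x,\xi)$ be continuous for $\xi\ne0$. We write $\NN_pU\ge H$ if
$$
\NN_p(\nabla\psi(x),D^2\psi(x))\ge H(x,\nabla\psi(x))
$$
whenever $\psi\in C^2$ touches $U$ from above at $x$ and $\nabla\psi(x)\ne0$. We write $\NN_pU\le H$ if the opposite inequality holds for such functions touching from below.

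\begin{lemma}\label{chain}
Let $w\in W^{1,p}_{loc}$ and $g$ be continuous, with $\Delta_pw\ge g$ weakly. Let $\Phi$ be $C^2$ with $\Phi'>0$ on an open interval containing the range of $w$. Then
\begin{equation}\label{chainrule}
\NN_p\,\Phi(w)\ge \Phi'(w)^{p-1}|\xi|^{2-p}\,g+(p-1)\frac{\Phi''(w)}{\Phi'(w)^2}\,|\xi|^2 .
\end{equation}
The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Let $\psi$ touch $w$ from above at $x$, with $\nabla\psi(x)\neq0$. Suppose that $\Delta_p\psi(x)<g(x)$. For small $r$, Remark \ref{comparison} then gives $w\le\psi+|\cdot-x|^4-r^4$ in $B_r(x)$, which is false at $x$. Hence $\Delta_p\psi(x)\ge g(x)$.

A function touching $\Phi(w)$ from above is locally of the form $\Phi(\psi)$, with $\psi$ touching $w$ from above. Now \eqref{chainrule} follows from
$$
\NN_p\big(\nabla\Phi(\psi),D^2\Phi(\psi)\big)=\Phi'(\psi)|\nabla\psi|^{2-p}\Delta_p\psi+(p-1)\Phi''(\psi)|\nabla\psi|^2
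$$
and $\xi=\Phi'(\psi)\nabla\psi$. The other case is identical.
\end{proof}

\begin{lemma}[Doubling of variables]\label{doubling}
Let $p,q>1$, $P=\sqrt{p-1}$ and $Q=\sqrt{q-1}$. Suppose that $\NN_pU\ge H_1$ near $\bar x$ and $\NN_qV\ge H_2$ near $\bar y$, where $\rho:=|\bar x-\bar y|>0$. Let $\phi$ be $C^2$ near $\rho$ with $\phi'(\rho)>0$, and let $\zeta$ be $C^2$ near $\bar x$ and $\bar y$. Assume that
$$
U(x)+V(y)-\phi(|x-y|)-\zeta(x)-\zeta(y)
$$
has a local maximum at $(\bar x,\bar y)$, and that
$$
\delta:=\frac{|\nabla\zeta(\bar x)|+|\nabla\zeta(\bar y)|}{\phi'(\rho)}\le\frac12 .
$$
Put $e=(\bar x-\bar y)/\rho$, $\xi_1=\phi'e+\nabla\zeta(\bar x)$ and $\xi_2=-\phi'e+\nabla\zeta(\bar y)$, where the derivatives of $\phi$ are taken at $\rho$. Then, with $C_0=C_0(N,p,q)$,
$$
H_1(\bar x,\xi_1)+H_2(\bar y,\xi_2)\le(P+Q)^2\phi''+C_0\Big(\delta|\phi''|+\delta^2\frac{\phi'}\rho+|D^2\zeta(\bar x)|+|D^2\zeta(\bar y)|\Big).
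$$
\end{lemma}

\begin{proof}
The Hessian of $\phi(|x-y|)$ at $(\bar x,\bar y)$ is
$$
\mathcal Z=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z=\phi''\,e\otimes e+\frac{\phi'}\rho(I-e\otimes e).
$$
By the theorem on sums \cite[Theorem 3.2]{CIL}, for each $\eps>0$ there are symmetric matrices $X,Y$ such that
$$
(\phi'e,X)\in\overline J^{2,+}(U-\zeta)(\bar x),\qquad(-\phi'e,Y)\in\overline J^{2,+}(V-\zeta)(\bar y),\qquad
\begin{pmatrix}X&0\\0&Y\end{pmatrix}\le\mathcal Z+\eps\mathcal Z^2 .
$$
Here $\overline J^{2,+}$ is the closed superjet. Since $\xi_1,\xi_2\neq0$, the differential inequalities extend to these jets by continuity:
\begin{equation}\label{jets}
H_1(\bar x,\xi_1)+H_2(\bar y,\xi_2)\le\NN_p\big(\xi_1,X+D^2\zeta(\bar x)\big)+\NN_q\big(\xi_2,Y+D^2\zeta(\bar y)\big).
\end{equation}

The unit vectors $\nu_1=\xi_1/|\xi_1|$ and $\nu_2=-\xi_2/|\xi_2|$ lie within $2\delta$ of $e$. Set
$$
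S_1=I+(P-1)\,\nu_1\otimes\nu_1,\qquad S_2=I-(Q+1)\,\nu_2\otimes\nu_2 .
$$
Then $\NN_p(\xi_1,X)=\tr(S_1XS_1)$ and $\NN_q(\xi_2,Y)=\tr(S_2YS_2)$. Also,
$$
S:=S_1-S_2=(P+Q)\,e\otimes e+E,\qquad |E|\le C\delta,
$$
in the Frobenius norm. We evaluate the matrix inequality on the vectors $(S_1e_l,S_2e_l)$, where $e_1,\dots,e_N$ is the standard basis, and add. This gives
$$
\NN_p(\xi_1,X)+\NN_q(\xi_2,Y)\le\tr(SZS)+O(\eps)=\phi''|Se|^2+\frac{\phi'}\rho\,|(I-e\otimes e)E|^2+O(\eps).
$$
Since $|Se|^2=(P+Q)^2+O(\delta)$, the lemma follows from \eqref{jets} as $\eps\to0$.
\end{proof}

\section{Slope estimates for scalar inequalities}\label{sec4}

The first estimate plays the role of the Alt--Caffarelli--Friedman formula.

\begin{proposition}\label{twophase}
Let $p,q,P,Q$ be as in Lemma \ref{doubling} and let $\gamma=P/(P+Q)$. For each $\tau\in(0,1)$ there is $\eta=\eta(N,p,q,\tau)>0$ with the following property. Let $u,v\ge0$ be $1$-Lipschitz in $B_1$, with $uv\equiv0$ and
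$$
\Delta_pu\ge-1\ \text{ in }\{u>0\},\qquad\Delta_qv\ge-1\ \text{ in }\{v>0\},\qquad(\sup u)^\gamma(\sup v)^{1-\gamma}\le\eta .
$$
Then
$$
u(x)^\gamma\, v(y)^{1-\gamma}\le\tau|x-y|\qquad\text{for all }x,y\in B_{1/2}.
$$
\end{proposition}

\begin{proof}
Extend $u$ and $v$ continuously to $\overline{B_1}$. It suffices to prove the estimate for $(u-\lambda)^+$ and $v$, for each $\lambda>0$. We may therefore assume that $u(x)v(y)$ vanishes near the diagonal. Let $\chi(x)=1-|x|^2$ and $\omega(\rho)=\rho-\frac13\rho^{3/2}$. On $(0,2]$,
$$
\tfrac12\rho\le\omega\le\rho,\qquad\tfrac14\le\omega'\le1,\qquad\omega''=-\tfrac14\rho^{-1/2}.
$$
The function
$$
\Theta(x,y):=\frac{\chi(x)\chi(y)\,u(x)^\gamma v(y)^{1-\gamma}}{\omega(|x-y|)},
$$
set equal to zero on the diagonal, is continuous on $\overline{B_1}\times\overline{B_1}$. Since $\chi\ge3/4$ in $B_{1/2}$, it is enough to show that $\Theta\le\tau/2$.

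Suppose that the maximum of $\Theta$ exceeds $\tau/2$. Let it be attained at $(\bar x,\bar y)$, and put $\rho=|\bar x-\bar y|$. Since $u(\bar y)=v(\bar x)=0$, we have $u(\bar x)\le\rho$ and $v(\bar y)\le\rho$. Consequently
\begin{equation}\label{sizes}
\rho\le\frac{4\eta}\tau\qquad\text{and}\qquad
\chi(\bar x),\ \chi(\bar y),\ \Big(\frac{u(\bar x)}\rho\Big)^{\gamma},\ \Big(\frac{v(\bar y)}\rho\Big)^{1-\gamma}\in\Big[\frac\tau4,1\Big].
\end{equation}
In the rest of the proof, $C$ depends only on $N,p,q,\tau$. We apply Lemma \ref{doubling} to $\log\Theta$, that is, with
$$
U=\gamma\log u,\qquad V=(1-\gamma)\log v,\qquad\phi=\log\omega,\qquad\zeta=-\log\chi .
$$
By Lemma \ref{chain} we can take
$$
H_1=-\Big(\frac\gamma u\Big)^{p-1}|\xi|^{2-p}-\frac{P^2}\gamma|\xi|^2,\qquad
H_2=-\Big(\frac{1-\gamma}v\Big)^{q-1}|\xi|^{2-q}-\frac{Q^2}{1-\gamma}|\xi|^2 .
$$
We have $\frac1{4\rho}\le\phi'\le\frac2\rho$ and $|\phi''|\le C\rho^{-2}$. By \eqref{sizes}, $|\nabla\zeta|+|D^2\zeta|\le C$ at $\bar x$ and $\bar y$. Hence $\delta\le C\rho\le1/2$ if $\eta$ is small. Moreover, $|\xi_1|$ and $|\xi_2|$ are comparable to $1/\rho$, and their squares are at most $(\phi')^2+C/\rho$.

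By \eqref{sizes} again, the first terms of $H_1(\bar x,\xi_1)$ and $H_2(\bar y,\xi_2)$ are at least $-C/\rho$. The choice of $\gamma$ gives $P^2/\gamma+Q^2/(1-\gamma)=(P+Q)^2$. Lemma \ref{doubling} therefore yields
$$
-\frac C\rho\le(P+Q)^2\big(\phi''+(\phi')^2\big)=(P+Q)^2\,\frac{\omega''}\omega\le-\frac{(P+Q)^2}{4\rho^{3/2}} .
$$
Thus $\rho\ge1/C$, which contradicts \eqref{sizes} for small $\eta$.
\end{proof}

For $\eta\in(0,1)$, let $\mathcal H_\eta$ be the set of continuous nonincreasing functions $h:[0,\infty)\to[0,\infty)$ with $\int_0^\infty h\le\eta$. No bound on $h(0)$ is imposed.

\begin{remark}\label{change}
Let $h\in\mathcal H_\eta$, and let $w\ge0$ be a $C^1$ function which satisfies
\begin{equation}\label{ineq}
-\eta\le\Delta_pw\le h(w)+\eta
\end{equation}
weakly. Extend $h$ by $h(0)$ to negative arguments and set
$$
\Phi(s):=s+\eta^{-1/2}\int_0^s\!\!\int_r^\infty h(t)\,dt\,dr,\qquad W:=\Phi(w).
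$$
On $[0,\infty)$ we have $1\le\Phi'\le1+\sqrt\eta$ and $\Phi''=-\eta^{-1/2}h$. By Lemma \ref{chain}, $\NN_pW\ge H_1$ and $\NN_p(-W)\ge H_2$, where
\begin{align*}
H_1&=-\Phi'(w)^{p-1}|\xi|^{2-p}\,\eta-(p-1)\,\eta^{-1/2}h(w)\,\Phi'(w)^{-2}|\xi|^2,\\
H_2&=-\Phi'(w)^{p-1}|\xi|^{2-p}\big(h(w)+\eta\big)+(p-1)\,\eta^{-1/2}h(w)\,\Phi'(w)^{-2}|\xi|^2 .
\end{align*}
Fix $\tau\in(0,1)$. If $\tau/4\le|\xi|\le2$ and $\eta$ is small in terms of $p$ and $\tau$, the total coefficient of $h(w)$ in $H_2$ is positive. Hence, with $C=C(p,\tau)$,
\begin{equation}\label{H12}
H_1\ge-C\eta-C\eta^{-1/2}h(w),\qquad H_2\ge-C\eta\qquad\text{for }\ \tfrac\tau4\le|\xi|\le2 .
\end{equation}
\end{remark}

\begin{proposition}\label{onephase}
For each $\tau\in(0,1)$ there is $\eta=\eta(N,p,\tau)\in(0,1)$ with the following property. If $w\in C^1(B_1)$ satisfies $0\le w\le\eta$, $|\nabla w|\le1$, and \eqref{ineq} for some $h\in\mathcal H_\eta$, then $|\nabla w(0)|\le\tau$.
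\end{proposition}

\begin{proof}
Let $W$ be as in Remark \ref{change}. It extends to a $2$-Lipschitz function on $\overline{B_1}$, and $0\le W\le2w\le2\eta$. Define $\zeta(x)=2\eta|x|^2$, and define $\phi$ by
$$
\phi(0)=0,\qquad\phi'(\rho)=\tau-\eta^{-3/4}\int_0^\rho\big(h(\tau r/4)+\eta\big)\,dr .
$$
For small $\eta$ we have $\tau\geq\phi'\ge\tau-\eta^{1/4}(4/\tau+2)\ge\tau/2$ on $[0,2]$. We claim that
\begin{equation}\label{claim}
W(x)-W(y)-\phi(|x-y|)-\zeta(x)-\zeta(y)\le0\qquad\text{on }\overline{B_1}\times\overline{B_1}.
\end{equation}
Taking $y=0$ then gives $|\nabla w(0)|\le|\nabla W(0)|\le\tau$.

Suppose that the left side of \eqref{claim} has a positive maximum at $(\bar x,\bar y)$. Then $\rho=|\bar x-\bar y|>0$. Both points are interior, because $\zeta=2\eta$ on $\partial B_1$. Positivity of the maximum also gives
$$
2w(\bar x)\ge\phi(\rho)\ge\frac{\tau\rho}2,\qquad 2\eta\big(|\bar x|^2+|\bar y|^2\big)\le W(\bar x)-W(\bar y)\le2\rho .
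$$
The first inequality implies $h(w(\bar x))\le h(\tau\rho/4)$. The second implies $\delta^2\le C\eta\rho$, in the notation of Lemma \ref{doubling} and with $C=C(N,p,\tau)$.

For small $\eta$ we thus have $\delta\le1/2$, $C_0\delta\le p-1$, and $|\xi_1|,|\xi_2|\in[\tau/4,2]$. We apply Lemma \ref{doubling} with $q=p$, $U=W$ and $V=-W$. Using \eqref{H12} and $\phi''<0$, we obtain
$$
-C\eta-C\eta^{-1/2}h(\tau\rho/4)\le(p-1)\phi''(\rho)+C\eta=-(p-1)\,\eta^{-3/4}\big(h(\tau\rho/4)+\eta\big)+C\eta .
$$
This is impossible for small $\eta$, and \eqref{claim} follows.
\end{proof}

\section{Regularity of solutions in the small regime}\label{sec5}

We begin with the nondegeneracy argument familiar from the obstacle problem \cite{Ca}.

\begin{lemma}\label{nondeg}
Let $w$ be Lipschitz in $\overline{B_r(x)}$ and let $\lambda<w(x)$. If $\Delta_pw\ge\kappa>0$ in $B_r(x)\cap\{w>\lambda\}$, then
$$
\max_{\partial B_r(x)}w\ge w(x)+c_p\,\kappa^{\frac1{p-1}}r^{\frac p{p-1}},\qquad c_p=\frac{p-1}p\,N^{-\frac1{p-1}} .
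$$
\end{lemma}

\begin{proof}
The function $\psi(y)=w(x)+c_p\kappa^{1/(p-1)}|y-x|^{p/(p-1)}$ solves $\Delta_p\psi=\kappa$. If the conclusion fails, then $w\le\psi-\delta$ on $\partial B_r(x)$ for some $0<\delta<w(x)-\lambda$. Since $\{w>\psi-\delta\}\subset\{w>\lambda\}$, Remark \ref{comparison} gives $w(x)\le\psi(x)-\delta$, which is false.
\end{proof}

\begin{definition}
A solution of \eqref{S} in $B_1$ is normalized if $|\nabla u_i|\le1$, $u_i\le\frac14$ and $|f_i|\le1$ in $B_1$ for all $i$. For a competing pair, $\ell_{ij}$ denotes the unique $\ell>0$ such that
$$
\ell\,\big(G_{ij}(\ell,\ell)+G_{ji}(\ell,\ell)\big)=1 .
$$
\end{definition}

Thus $\ell_{ij}=\ell_{ji}$, and by \ref{H4},
\begin{equation}\label{ell}
(1+\Lambda)^{-1}\le\ell_{ij}\,G_{ij}(\ell_{ij},\ell_{ij})\le1 .
\end{equation}

\begin{lemma}\label{pointwise}
Let $u$ be normalized, $i\neq j$ and $x\in\overline{B_{3/4}}$. Write $s=u_i(x)$ and $t=u_j(x)$. There are universal constants $C,K\ge1$ such that
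\begin{align}
G_{ij}(s,t)&\le C\,t^{-p_i}\Big(\sup_{B_{t/2}(x)}u_i-s\Big)^{p_i-1}+\Lambda^2\|f_i\|_{L^\infty(B_{t/2}(x))}\quad\text{if }t>0,\label{p1}\\
(s+t)\,G_{ij}(s,t)&\le C,\label{p2}\\
\min(s,t)&\le K\ell_{ij}\quad\text{if the pair is competing.}\label{p3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $s,t>0$. The ball $B_{t/2}(x)$ is compactly contained in $B_1$, and $u_j\ge t/2$ in it. By \ref{H2} and \ref{H3},
$$
\Delta_{p_i}u_i\ge\kappa:=\Lambda^{-2}G_{ij}(s,t)-\|f_i\|_{L^\infty(B_{t/2}(x))}\qquad\text{in }B_{t/2}(x)\cap\{u_i>s/2\}.
$$
If $\kappa\le0$, then \eqref{p1} is immediate. Otherwise it follows from Lemma \ref{nondeg}.

Since $u_i$ is $1$-Lipschitz, \eqref{p1} gives $tG_{ij}(s,t)\le C$. Exchanging the indices gives $sG_{ji}(t,s)\le C$. If $s>t$, then \ref{H4} yields $sG_{ij}(s,t)\le\Lambda sG_{ji}(t,s)$. This proves \eqref{p2}. Finally, if $\min(s,t)\ge\ell_{ij}$, then $G_{ij}(s,t)\ge G_{ij}(\ell_{ij},\ell_{ij})$, and \eqref{p3} follows from \eqref{ell} and \eqref{p2}.
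\end{proof}

When one of the two components is small, the constant in \eqref{p3} can be made small as well.

\begin{proposition}\label{overlap}
For each $\sigma\in(0,1)$ there is $\eps>0$, depending only on $\sigma$ and the universal data, with the following property. Let $u$ be normalized and let $i,j$ be a competing pair. If $u_j,|f_i|,|f_j|\le\eps$ in $B_1$, then
$$
\min(u_i,u_j)\le\sigma\ell_{ij}\qquad\text{in }\overline{B_{1/2}} .
$$
\end{proposition}

\begin{proof}
Write $\ell=\ell_{ij}$ and $\mu(\rho)=\max_{\overline{B_\rho}}\min(u_i,u_j)$. Suppose that $\mu(1/2)>\sigma\ell$. In particular, $\sigma\ell<\eps$.

\smallskip
\textbf{Step 1.} \emph{Both components grow near a point of overlap.} Let $x\in\overline{B_{3/4}}$ be any point at which $u_i,u_j\ge\sigma\ell$, and let $r=\sigma\ell/2$. In $B_r(x)$ both components are at least $r$. By \eqref{ell} and repeated use of \ref{H3}, there is $c>0$, depending only on $\sigma$ and $\Lambda$, such that
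$$
\Lambda^{-1}G_{ij}(r,r)\ge\frac{2c}\ell,\qquad\Lambda^{-1}G_{ji}(r,r)\ge\frac{2c}\ell .
$$
For small $\eps$ we have $\eps\ell<\eps^2/\sigma\le c$. Hence $\Delta_{p_i}u_i\ge c/\ell$ and $\Delta_{p_j}u_j\ge c/\ell$ in $B_r(x)$. By Lemma \ref{nondeg} there are $y,z\in\partial B_r(x)$ with
\begin{equation}\label{growth}
u_i(y)\ge u_i(x)+2b\ell,\qquad u_j(z)\ge u_j(x)+2b\ell .
\end{equation}
Here $b\in(0,1)$ depends only on $\sigma$ and the universal data.

\smallskip
\textbf{Step 2.} \emph{Choice of the point and of the height.} Let $J=\lceil K/b\rceil$ and $d=1/(4J)$. The function $\mu$ is nondecreasing, and $\mu(3/4)\le K\ell$ by \eqref{p3}. Hence one of the $J$ radii $\rho=\frac12,\frac12+d,\dots,\frac34-d$ satisfies
$$
\lambda:=\mu(\rho+d)\le\mu(\rho)+b\ell .
$$
Let $x\in\overline{B_\rho}$ be a point at which $\min(u_i,u_j)=\mu(\rho)$. Step 1 applies to $x$, and \eqref{growth} gives
\begin{equation}\label{above}
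u_i(y)-\lambda\ge b\ell,\qquad u_j(z)-\lambda\ge b\ell,\qquad|y-z|\le\ell .
\end{equation}
If $\eps\le d$, then $r<d/2$, so that $y,z\in B_{d/2}(x)$.

\smallskip
\textbf{Step 3.} \emph{Truncation.} For $X\in B_1$ set
$$
v_1(X)=\frac{\big(u_i(x+dX)-\lambda\big)^+}d,\qquad v_2(X)=\frac{\big(u_j(x+dX)-\lambda\big)^+}d .
$$
These functions are $1$-Lipschitz. Since $B_d(x)\subset B_{\rho+d}$, the definition of $\lambda$ gives $v_1v_2\equiv0$. In their respective positivity sets, $\Delta_{p_i}v_1\ge-1$ and $\Delta_{p_j}v_2\ge-1$. With $\gamma$ the exponent of Proposition \ref{twophase} for $(p_i,p_j)$, we also have
$$
(\sup v_1)^\gamma(\sup v_2)^{1-\gamma}\le\eps^{1-\gamma}/d .
$$
The numbers $b$ and $d$ do not depend on $\eps$. So for small $\eps$, Proposition \ref{twophase} applies with $\tau=b/2$. Together with \eqref{above} it gives $b\ell\le\frac b2|y-z|\le\frac12b\ell$, a contradiction.
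\end{proof}

We can now remove the other components from the equation for $u_i$.

\begin{corollary}\label{scalar}
For each $\eta\in(0,1)$ there is $\eps>0$, depending only on $\eta$ and the universal data, with the following property. Let $u$ be normalized and fix $i$. Suppose that in $B_1$ we have $u_j\le\eps$ for all $j\ne i$, and $|f_j|\le\eps$ for all $j$. Then there is $h\in\mathcal H_\eta$ such that
$$
-\eta\le\Delta_{p_i}u_i\le h(u_i)+\eta\qquad\text{in }B_{1/4}.
$$
\end{corollary}

\begin{proof}
Let $\sigma\in(0,1)$ be chosen below, and let $\eps$ be small enough for Proposition \ref{overlap}. Fix an index $j$ competing with $i$, and put $q=p_j$, $\ell=\ell_{ij}$ and $\lambda=\sigma\ell$. For $x\in B_{1/4}$ write $s=u_i(x)$ and $t=u_j(x)$. We claim that, with $C$ universal,
\begin{equation}\label{hj}
G_{ij}(s,t)\le C\,h_j(s)+\Lambda^3\eps,\qquad h_j(s):=\min\Big(\frac1\ell,\frac{\lambda^{q-1}}{s^q}\Big).
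\end{equation}
We may assume $s,t>0$. The bound $G_{ij}(s,t)\le C/\ell$ always holds. It follows from \eqref{ell} if $s,t\le\ell$, and from \eqref{p2} otherwise. For the other term of the minimum we distinguish two cases.

\smallskip
\textbf{Case I:} $s\le2\lambda$. Then $\lambda^{q-1}s^{-q}\ge2^{-q}/\ell$, and there is nothing more to prove.

\smallskip
\textbf{Case II:} $s>2\lambda$. The ball $B_{s/2}(x)$ lies in $B_{1/2}$, and $u_i>\lambda$ in it. By Proposition \ref{overlap}, $u_j\le\lambda$ in this ball. In particular $t<s$. We use \ref{H4}, and then \eqref{p1} with the indices exchanged:
$$
G_{ij}(s,t)\le\Lambda\,G_{ji}(t,s)\le C\lambda^{q-1}s^{-q}+\Lambda^3\eps .
$$
This proves \eqref{hj}.

The function $h_j$ is continuous and nonincreasing. The two terms of the minimum agree at $s=\ell\sigma^{(q-1)/q}$, so that
$$
\int_0^\infty h_j=\frac q{q-1}\,\sigma^{\frac{q-1}q},
$$
whatever the value of $\ell$. Let $h=\Lambda C\sum_jh_j$, the sum running over the indices competing with $i$. By \eqref{S} and \eqref{hj},
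$$
-\eps\le\Delta_{p_i}u_i\le h(u_i)+(k\Lambda^4+1)\,\eps\qquad\text{in }B_{1/4}.
$$
It remains to choose first $\sigma$ and then $\eps$ small.
\end{proof}

\begin{proposition}[Key lemma]\label{key}
For each $\tau\in(0,1)$ there is $\eps\in(0,\frac14)$, depending only on $\tau$ and the universal data, with the following property. If $u$ solves \eqref{S} in $B_1$ and
$$
|\nabla u_i|\le1,\qquad u_i\le\eps,\qquad|f_i|\le\eps\qquad\text{in $B_1$ for all }i,
$$
then $|\nabla u_i(0)|\le\tau$ for all $i$.
\end{proposition}

\begin{proof}
Fix $i$ and let $\eta=\eta(N,p_i,\tau)$ be given by Proposition \ref{onephase}. Take $\eps\le\eta/4$ so small that Corollary \ref{scalar} applies, and let $h$ be the function it provides. Then $w(x)=4u_i(x/4)$ satisfies \eqref{ineq} in $B_1$ with the function $\frac14h(\cdot/4)\in\mathcal H_\eta$. Moreover $0\le w\le\eta$ and $|\nabla w|\le1$. Hence $|\nabla u_i(0)|=|\nabla w(0)|\le\tau$.
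\end{proof}

\section{Proof of the main result (Theorem \ref{main})}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{scaling} with $L=1$, we may assume $R=1$. Let $m=\max_im_i$, and set
$$
E(x):=\max_i|\nabla u_i(x)|^{m_i},\qquad S:=\max_{\overline{B_{3/4}}}\big(\tfrac34-|x|\big)^mE(x).
$$
The maximum exists because $u$ is $C^1$. We show that $S\le CM$, and for this we may assume $S>0$. Let the maximum be attained at $x_0$, and put
$$
r=\tfrac12\big(\tfrac34-|x_0|\big)\in(0,1),\qquad L=Sr^{-m}=2^mE(x_0).
$$
In $B_r(x_0)$ we have $\frac34-|x|\ge r$, and hence $E\le L$. Let $v$ be the rescaled solution of Remark \ref{scaling} for these $x_0$, $r$ and $L$. Then
\begin{equation}\label{centre}
|\nabla v_i|\le1\ \text{ in }B_1,\qquad\max_i|\nabla v_i(0)|^{m_i}=2^{-m}.
\end{equation}
Since $L\geq r^{m_i}L\ge S$, we also have
$$
v_i\le\Big(\frac MS\Big)^{\frac1{m_i}},\qquad|\tilde f_i|\le\Big(\frac MS\Big)^{\frac{p_i-1}{m_i}}\qquad\text{in }B_1 .
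$$
Fix a universal $\tau\in(0,1)$ with $\tau^{m_i}<2^{-m}$ for all $i$. If $M/S$ were below a universal threshold, Proposition \ref{key} would contradict \eqref{centre}. Therefore $S\le CM$. It follows that $E\le8^mCM$ in $B_{5/8}$, which proves \eqref{lip}.

Now let $x_0\in B_{1/2}$. We rescale with $r=1/8$ and $L=C_1(1+M)$. If the universal constant $C_1$ is large, the rescaled solution is normalized. Estimate \eqref{p2} at the origin then gives \eqref{inter} at $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
Let $R\to\infty$ in \eqref{lip}. The quantity $M$ stays bounded in the first case and tends to zero in the second. If $u$ is constant, the equations give $G_{ij}(u_i,u_j)=0$, so that $u_iu_j=0$ for every competing pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Let $B_\rho(z)$ be an exterior ball at a boundary point, with $\rho$ independent of the point. By \eqref{barrier} with $p=p_i$, the function
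$$
\psi(x)=C\|f_i\|_\infty^{1/(p_i-1)}\big(\rho^{-N/(p_i-1)}-\Gamma(x-z)\big)
$$
satisfies $\Delta_{p_i}\psi\le-\|f_i\|_\infty\le\Delta_{p_i}u_i$ in $\Omega$, if $C$ is large. Since $\psi\ge0$ on $\partial\Omega$, Remark \ref{comparison} gives $u_i\le\psi$. Choosing the boundary point nearest to $x$, we obtain
$$
u_i(x)\le C\|f_i\|_\infty^{1/(p_i-1)}\dist(x,\partial\Omega)\qquad\text{for all }x\in\Omega .
$$
The corollary follows from \eqref{lip}, applied in the ball of centre $x$ and radius $\dist(x,\partial\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{limit}]
The functions $\beta_nG_{ij}$ satisfy \ref{H2}--\ref{H4} with the same constants for all $n$. By Theorem \ref{main}, the gradients $\nabla u^n$ are locally uniformly bounded. Hence a subsequence converges locally uniformly to a locally Lipschitz $u$. Dividing \eqref{inter} by $\beta_n$ and passing to the limit gives (a).

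\smallskip
\textbf{Proof of (b).} Let $u_i(x_0)>0$. After one rescaling as in Remark \ref{scaling}, we may assume that $x_0=0$ and that all $u^n$ are normalized. For $x$ near $0$ and $n$ large, the balls with centre $x$ and radius $u_i^n(x)/2$ lie in a fixed compact subset of $\{u_i>0\}$. If $j$ competes with $i$, then $u_j^n\to0$ and $F_j(\cdot,u_j^n)\to0$ uniformly on this compact set.

By \ref{H4}, and by \eqref{p1} with the indices exchanged,
$$
\beta_nG_{ij}(u_i^n,u_j^n)\le\Lambda\beta_nG_{ji}(u_j^n,u_i^n)\to0\qquad\text{uniformly near }0 .
$$
The estimates of \cite{DiB,To} now give $u_i^n\to u_i$ in $C^1$ near $0$, and we can pass to the limit in the equation.

\smallskip
\textbf{Convergence of the gradients.} We have just seen that $\nabla u^n_i\to\nabla u_i$ pointwise in $\{u_i>0\}$. Let $0\le\psi\in C_c^\infty(B_1)$. Testing \eqref{S} with $\psi$, and using that the interaction terms are nonnegative, we get $\int\psi\,|\Delta_{p_i}u^n_i|\le C$. Testing with $\psi\,(\delta-u_i^n)^+$ then gives
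$$
\int_{\{u_i^n<\delta\}}\psi\,|\nabla u_i^n|^{p_i}\le C\delta\qquad\text{for all }\delta>0,
$$
with $C$ independent of $n$ and $\delta$. Thus $\nabla u_i^n\to0$ locally in $L^{p_i}$ on $\{u_i=0\}$, where $\nabla u_i=0$ almost everywhere. Since the gradients are locally uniformly bounded, they converge in $L^r_{loc}(B_1)$ for every $r<\infty$.

\smallskip
\textbf{Proof of (c).} Let $r_l\to0$. Choose $n_l$ such that $|u^{n_l}-u|\le r_l/l$ in $B_{r_l}(x_0)$. Let $v^l$ be the rescaling of $u^{n_l}$ with centre $x_0$, radius $r_l$ and a fixed large $L$. Since $u(x_0)=0$, the $v^l$ are normalized for large $l$. Their source terms tend to zero uniformly, and so do the components $v^l_j$ with $j\ne i$. Along a subsequence, $v^l_i$ converges uniformly to a $1$-Lipschitz function $w\ge0$ with $w(0)=0$. As the sequence $r_l$ is arbitrary, it suffices to prove that $w\equiv0$ in $B_{1/4}$.

By Corollary \ref{scalar}, $v_i^l$ satisfies \eqref{ineq} in $B_{1/4}$ with $p=p_i$, with some $\eta_l\to0$ and $h_l\in\mathcal H_{\eta_l}$. The corresponding functions $W_l$ of Remark \ref{change} also converge uniformly to $w$.

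Let $\psi\in C^2$ touch $w$ from below at $x\in B_{1/4}$, with $\nabla\psi(x)\ne0$. Then $|\nabla\psi(x)|\le1$. Up to additive constants, $\psi-|\cdot-x|^4$ touches $W_l$ from below at points $x_l\to x$. The bound on $H_2$ in \eqref{H12} gives, in the limit,
\begin{equation}\label{super}
\Delta_p\psi(x)\le0 .
\end{equation}

Suppose that $w\not\equiv0$ in $B_{1/4}$. Then there is a ball $B_\rho(z)\subset\{w>0\}$, compactly contained in $B_{1/4}$, with a zero of $w$ on its boundary. Take $\rho'>\rho$ with $\overline{B_{\rho'}(z)}\subset B_{1/4}$, and let
$$
\psi(x)=c\,\big(\Gamma(x-z)-\rho^{-N/(p-1)}\big).
$$
For small $c>0$, the function $w-\psi$ is positive on the boundary of the annulus $\{\rho/2<|x-z|<\rho'\}$, and it vanishes at an interior point. It therefore has an interior minimum. This contradicts \eqref{super}, because $\nabla\psi\neq0$ and $\Delta_p\psi>0$ by \eqref{barrier}.
\end{proof}

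\end{document}
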